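\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\E{\mathbb E}
\def\A{\mathcal A}\def\D{\mathcal D}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fd{\mathfrak d}
\def\fm{\mathfrak m}\def\fq{\mathfrak q}
\def\ee{\varepsilon}

\title{On Distinct Distances in Subsets of the Integer Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that every set $P\subseteq\{1,\dots,N\}^2$ with $|P|\ge N^{2-c}$ determines
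\[\gg \frac{|P|}{\sqrt{\log |P|}}\]
distinct distances. This confirms the distinct distances conjecture of Erd\H{o}s for subsets of the grid down to a polynomially small density. For these sets it improves the Guth--Katz bound by a factor $\sqrt{\log|P|}$, and it is sharp up to the constant.

We also show that such a set can have few distances only if it has large additive energy. The conjecture for arbitrary planar sets remains open.
\end{abstract}

\section{Introduction}

The distinct distances problem of Erd\H{o}s asks how few distances $n$ points in the plane can determine. We identify the plane with $\C$ and write $\Delta(P)=\{|x-y|^2:x,y\in P,\ x\ne y\}$ and $[N]=\{1,\dots,N\}$. The Landau--Ramanujan theorem gives $|\Delta([N]^2)|\asymp N^2/\sqrt{\log N}$, and Erd\H{o}s \cite{Er46} conjectured that every set $P$ of $n$ points satisfies
\begin{equation}\label{eq:erdos}
|\Delta(P)|\gg \frac n{\sqrt{\log n}}.
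\end{equation}
Building on a reduction of Elekes and Sharir \cite{ES}, Guth and Katz \cite{GK} proved that $|\Delta(P)|\gg n/\log n$. Several neighbouring questions have been resolved recently. Tidor, Yu and Zakharov \cite{TYZ} obtained the bound $n^{2/3-o(1)}$ in three dimensions. Two preprints of OpenAI give the optimal bound in every dimension $d\ge3$ \cite{O1} and the bound $n^{1-\ee}$ for pinned distances in the plane \cite{O2}. These results do not affect the logarithm in the planar problem.

The gap is already present for subsets of the grid. Guth and Katz count pairs of equal distances and apply the Cauchy--Schwarz inequality, and this loses a factor $\sqrt{\log n}$ on the grid itself. See Cilleruelo, Sharir and Sheffer \cite{CSS}, who also treat rectangular grids. The Landau--Ramanujan theorem, on the other hand, does not say how many sums of two squares a given subset attains. A sparse subset may lie in few residue classes to many moduli, and its squared distances then have many more prime factors and representations than usual. We show that \eqref{eq:erdos} holds nevertheless.

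\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every $P\subseteq[N]^2$ with $N\ge2$ and $|P|\ge N^{2-c}$ satisfies
\[|\Delta(P)|\gg\frac{|P|}{\sqrt{\log|P|}}.\]
\end{theorem}

\begin{remark}
Square subgrids show that the order is optimal at every density. To our knowledge, the best earlier bound for this class of sets was that of Guth and Katz. Our constant $c$ is small, and we do not prove \eqref{eq:erdos} for arbitrary sets.
\end{remark}

Erd\H{o}s \cite{Er86} also suggested that sets with nearly the fewest distances must resemble lattices. Little is known about this. For Cartesian products, Hanson \cite{Ha} obtained a nontrivial bound on the difference set. We deduce Theorem~\ref{thm:main} from two results in this direction.

\begin{definition}[Additive energy]
For a finite set $P\subset\C$, let $E_+(P)$ be the number of solutions of $x-y=x'-y'$ in $P$.
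\end{definition}

The first result says that few distances force large additive energy.

\begin{theorem}\label{thm:energy}
For every $\gamma\in(0,1/2]$ there is $c(\gamma)\in(0,1)$ with the following property. Let $P\subset\Z[i]$ be a set of $n\ge2$ points with $|x|^2\le n^{1+c(\gamma)}$ for all $x\in P$. If $|\Delta(P)|\le Kn$ with $K\ge1$, then
\[\log\frac{n^3}{E_+(P)}\ll_\gamma \log K+(\log n)^\gamma .\]
\end{theorem}

The second says that most of such a set can be rescaled into a much smaller region. Small denominators may appear in the process.

\begin{definition}[Excess]
A set $P\subset\Q(i)$ of $n\ge2$ points has \emph{excess at most $s$} if every $x\in P$ satisfies $|x|^2\le ne^s$ and $bx\in\Z[i]$ for some nonzero $b\in\Z[i]$, depending on $x$, with $|b|^2\le e^s$. Put $c_0=c(1/200)/2$. We call $P$ \emph{admissible} if either
\begin{enumerate}
\item[(a)] $P\subset\Z[i]$ and $|x|^2\le n^{1+c_0}$ for all $x\in P$, or
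\item[(b)] $P$ has excess at most $(\log n)^{3/4}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:structure}
Let $P$ be an admissible set of $n$ points, with $n$ sufficiently large and $|\Delta(P)|\le n/\sqrt{\log n}$. Then there are $P'\subseteq P$ and $y,\rho\in\Q(i)$, $\rho\ne0$, such that $|P'|\ge(1-(\log n)^{-1/20})n$ and $(P'-y)/\rho$ has excess at most $(\log n)^{3/5}$.
\end{theorem}

\subsection{Proof ideas}
For a prime $p=\pi\bar\pi$, some class modulo $\pi$ contains $n/p$ of the points, and all its squared distances are divisible by $p$. When the excess is small, summing with weight $\log p$ gives the recursion used by Wirsing \cite{Wi} for multiplicative functions, and its solution is $n/\sqrt{\log n}$. Theorem~\ref{thm:structure} keeps the excess small throughout the recursion.

To prove Theorem~\ref{thm:structure}, we compare congruences between random points with the size of their difference, in the spirit of Gallagher's larger sieve \cite{Ga}. As we understand it, the product formula is also the basis of \cite{O2}. We increase the probability of a congruence by conditioning on a difference, an operation used in \cite{GGMT}.

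The main difficulty is Theorem~\ref{thm:energy}. Following \cite{ES}, we attach a rigid motion to each pair of equal distances. A rotation involving $\bar\pi/\pi$ changes Haar measure by a factor $p$ at both $\pi$ and $\bar\pi$. We show that this costs more entropy than the choice of rotation provides, even when $P$ is badly distributed modulo these primes. The argument uses the density-restoring partition of G\"o\"os, Pitassi and Watson \cite{GPW}, the entropy fibring inequality as in \cite{GGMT}, and a coordinatewise Hellinger estimate in the spirit of Kakutani \cite{Ka}. We prove the forms that we need.

\subsection{Organization}
Section~\ref{sec:rec} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:structure}. Assuming Theorem~\ref{thm:energy}, Section~\ref{sec:red} reduces Theorem~\ref{thm:structure} to unions of sets with few differences, which are treated in Section~\ref{sec:ess}. Section~\ref{sec:primes} studies the prime factors of differences, and Section~\ref{sec:energy} proves Theorem~\ref{thm:energy}. Section~\ref{sec:end} discusses what remains open.

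\subsection{Notations}
We write $n=|P|$ and $L=\log n$, and assume that $n$ is large unless stated otherwise. The letter $\pi$ denotes a Gaussian prime, up to units, above the rational prime $p$. It is \emph{split} if $p\equiv1\pmod4$. Its valuation is $v_\pi$, and $w_\pi=\log|\pi|^2$. For $x,y\in\Q(i)$ and $k\in\Z$, the congruence $x\equiv y\pmod{\pi^k}$ means $v_\pi(x-y)\ge k$. For $t=a/b$ in lowest terms in $\Z[i]$ we put $h^+(t)=\log|a|^2$ and $h^-(t)=\log|b|^2$, with $h^\pm(0)=0$. Ideals are nonzero ideals of $\Z[i]$, and $h(\fa)=\log N\fa$. Shannon entropy and mutual information are denoted by $H$ and $I$, with natural logarithms. We use the classical estimates
\begin{equation}\label{eq:mertens}
\sum_{p\le t}\log p\ll t,\qquad \sum_{p\le t,\ p\equiv1\ (4)}\frac{\log p}p=\frac12\log t+O(1).
\end{equation}

\section{Reduction to the structure theorem}\label{sec:rec}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:structure}]
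With $c=c_0/2$, all large sets in Theorem~\ref{thm:main} are admissible. Let $f(t)=t^{-1/2}+t^{-8/15}$. We show by induction on $n$ that every admissible $P$ satisfies
\[|\Delta(P)|\ge\kappa nf(L).\]
The inductive step works for $n>n_0$, with $n_0$ independent of $\kappa$. We choose $\kappa\le1/2$ small enough to cover $2\le n\le n_0$.

We may assume $|\Delta(P)|\le n/\sqrt L$. Let $Q=(P'-y)/\rho$ be given by Theorem~\ref{thm:structure}, and put $n'=|Q|$ and $s=L^{3/5}$. Every element of $\Delta(Q)$ is a rational number with numerator at most $4ne^{3s}$.

Let $p=\pi\bar\pi$ be split, with $e^s<p\le n\exp(-L^{9/10})$. It is coprime to the denominators of $Q$. Hence some $B_p\subseteq Q$ of size $m=\lceil n'/p\rceil$ lies in one class modulo $\pi$, and $p$ divides the numerator of every element of $\Delta(B_p)$. For $x_0\in B_p$, the set $(B_p-x_0)/\pi$ has excess at most $2s\le(\log m)^{3/4}$, so the induction hypothesis applies to it. Summing over these $p$ gives
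\[(L+4s)|\Delta(Q)|\ge\sum_p|\Delta(B_p)|\log p\ge\kappa n'\sum_p\frac{\log p}p\,f(L+1-\log p).\]
By \eqref{eq:mertens} and partial summation, the last sum is
\[\frac12\int_{L^{9/10}}^{L-s}f(t)\,dt+O(1)=L^{1/2}+\frac{15}{14}L^{7/15}+O(L^{9/20}).\]
Since $n'\ge(1-L^{-1/20})n$ and $11/20>8/15$, we obtain
\[|\Delta(P)|\ge|\Delta(Q)|\ge\kappa n\Big(L^{-1/2}+\frac{15}{14}L^{-8/15}-O(L^{-11/20})\Big)\ge\kappa nf(L).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}: reduction to the essential case}\label{sec:red}

The aim of this section is the following decomposition.

\begin{proposition}\label{prop:partition}
Let $P$ be admissible with $|\Delta(P)|\le n$. Then all but at most $n/L$ points of $P$ can be partitioned into sets $S_j$ with
\[|S_j|\ge n\exp(-L^{0.01}),\qquad |S_j-S_j|\le n\exp(L^{0.01}).\]
\end{proposition}

We first remove the denominators, using the estimate of Guth and Katz.

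\begin{theorem}[Guth and Katz \cite{GK}]\label{thm:GK}
A planar set of $m\ge2$ points contains $O(m^3\log m)$ quadruples with $|x-y|=|x'-y'|\ne0$. In particular, by Cauchy--Schwarz, any half of its pairs of distinct points determine $\gg m/\log m$ distances.
\end{theorem}

\begin{lemma}[Common denominator]\label{lem:den}
Let $P$ have excess at most $s=L^{3/4}$, with $|\Delta(P)|\le n$. Every $S_0\subseteq P$ with $|S_0|\ge n/L$ has a subset $S^*$ with $|S^*|\gg nL^{-7}$ and $qS^*\subset\Z[i]$, for some positive integer $q$ with $\log q\ll L^{0.95}$.
\end{lemma}

\begin{proof}
We iterate on pairs $(S,\D)$, starting from $(S_0,\Delta(P))$. An ordered pair of distinct points of $S$ is \emph{bad} if its squared distance is not in $\D$. Let $\beta|S|^2$ be the number of bad pairs. Given $|S|\ge nL^{-7}$, we either find $S^*$ or find $(S',\D')$ with $S'\subseteq S$ and
\begin{equation}\label{eq:iter}
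|S'|\ge L^{-0.06}|S|,\qquad \frac{|\D'|}{|S'|}\le L^{-1/40}\frac{|\D|}{|S|},\qquad \beta'\ll(\beta+L^{-1/20})(\log L)^2 .
\end{equation}
This suffices, since after $100$ steps we would have $\beta=o(1)$ and $|\D|\le L^{-3/2}|S|$, contradicting Theorem~\ref{thm:GK}.

\smallskip\noindent\textbf{Step 1: Typical valuations.}
Put $\eta=L^{-1/10}$. For odd $p$, let $k_p$ be the least $k\ge0$ such that, for each $\pi\mid p$, at most $\eta|S|$ points of $S$ have $v_\pi<-k$, and no class modulo $\pi^{k+1}$ contains more than $\eta|S|$ points of $S$. We claim that
\begin{equation}\label{eq:kp}
\sum_pk_p\log p\ll s/\eta^2=L^{0.95}.
\end{equation}
Give each pair $(\pi,k)$ with $k\ge1$ the weight $w_\pi$. The pairs for which more than $\eta|S|$ points have $v_\pi\le-k$ have total weight at most $s/\eta$. Next, for independent uniform $X,Y\in S$,
\[\sum_{\pi,\ k\ge1}w_\pi\Pr\big(X\ne Y,\ X\equiv Y\ (\mathrm{mod}\ \pi^k)\big)=\E h^+(X-Y)\le L+O(s).\]
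For split $\pi$ with $e^s<p\le|S|$ and $k=1$, the probability is at least $1/p-1/|S|$. By \eqref{eq:mertens}, these lower bounds already contribute $L-O(s)$, and each is below $e^{-s}$. A class with more than $\eta|S|$ points makes the probability at least $\eta^2/2$. So the pairs $(\pi,k)$ having such a class have total weight $O(s/\eta^2)$, which proves \eqref{eq:kp}.

\smallskip\noindent\textbf{Step 2: Rare poles are visible in the distances.}
Let $d_p(x)=\max(0,-v_\pi(x),-v_{\bar\pi}(x))$, and let $J_t(x)\le L$ be the number of odd $p$ with $d_p(x)>tk_p$. Put $t_i=2^{i+1}-1$. If half of the points of $S$ have $J_{t_{100}}(x)=0$, we take them as $S^*$, with $q=2^{\lceil2s\rceil}\prod_pp^{t_{100}k_p}$.

Otherwise, half of the points satisfy $1\le J_{t_i}(x)\le L^{0.01}J_{t_{i+1}}(x)$ for some $0\le i<100$. By pigeonholing, there are integers $t,J\ge1$ and $S_1\subseteq S$ with $|S_1|\gg|S|/\log L$ such that
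\[J_{2t+1}(x)\ge J,\qquad J_t(x)\le2L^{0.01}J\qquad(x\in S_1).\]
For $x\in S_1$ fix a set $F(x)$ of $J$ odd primes with $d_p(x)>(2t+1)k_p$. For $r\in\Delta(S_1)$ let $G(r)$ be the set of odd $p$ with $v_p(r)<-2tk_p$. Since $v_p(|x-y|^2)=v_\pi(x-y)+v_{\bar\pi}(x-y)$, we have $|G(r)|\le4L^{0.01}J$.

Given $x\in S_1$ and $p\in F(x)$, call $y\in S_1$ \emph{generic} for $(x,p)$ if $d_p(y)\le k_p$ and $v_\pi(x-y)\le k_p$ for each $\pi\mid p$. At most $4\eta|S|$ points fail to be generic. For generic $y$ we have $p\notin F(y)$ and $v_p(|x-y|^2)\le k_p-d_p(x)$, so $p\in G(|x-y|^2)$.

\smallskip\noindent\textbf{Step 3: Random selection.}
Put $\theta=L^{-1/20}$, and let $T$ contain each prime independently with probability $\theta/J$. Define
\[S'=\{x\in S_1:F(x)\cap T\ne\emptyset\},\qquad \D'=\{r\in\D\cap\Delta(S_1):|G(r)\cap T|\ge2\}.\]
Then $\E|S'|\asymp\theta|S_1|$ and $\E|\D'|\ll\theta^2L^{0.02}|\D|$. The variance of $|S'|$ is at most
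\[\frac\theta J\sum_{x,y\in S_1}|F(x)\cap F(y)|\ll\theta\eta|S|^2=o(\theta^2|S_1|^2).\]
In expectation, there are $O(\theta\eta|S|^2)$ pairs in which one point $y$ is not generic for the other point $x$ and some $p\in F(x)\cap T$. For any other pair in $S'$, two distinct primes $p\in F(x)$ and $p'\in F(y)$ lie in $T\cap G(|x-y|^2)$. Such a pair is bad for $\D'$ only if it was bad for $\D$. The expected number of bad pairs in $S'$ is therefore $O(\theta^2|S|^2(\beta+\eta/\theta))$. By the inequalities of Chebyshev and Markov, some $T$ gives \eqref{eq:iter}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition} assuming Theorem~\ref{thm:energy}]
It is enough to find one set $S_j$ inside any $S_0\subseteq P$ with $|S_0|\ge n/L$. In case (a) put $S=S_0$ and $q=1$. In case (b) take $S=S^*$ and $q$ from Lemma~\ref{lem:den}. Theorem~\ref{thm:energy} applies to $qS$ with $\gamma=1/200$ and $K\ll L^7$, so $E_+(S)\ge|S|^3\exp(-O(L^{1/200}))$. Now apply the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}: if $E_+(S)\ge|S|^3/M$ with $M\ge2$, then some $S'\subseteq S$ has $|S'|\ge M^{-O(1)}|S|$ and $|S'-S'|\le M^{O(1)}|S|$.
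\end{proof}

\section{Proof of Theorem~\ref{thm:structure}: the essential case}\label{sec:ess}

Let $P$ be as in Theorem~\ref{thm:structure}, and let $P_1$ be the union of the sets in Proposition~\ref{prop:partition}. Let $X,Y$ be independent and uniform on $P_1$. Given the index $j$ with $X\in S_j$, choose $Z$ uniformly from $S_j$, independently of $X$. Let $\tilde X$ be a conditionally independent copy of $X$ given $(j,X-Z)$. Conditioned on $j$ and on $X-Z=t$, the point $X$ is uniform on $S_j\cap(S_j+t)$. Hence
\begin{equation}\label{eq:diag}
\Pr(X=\tilde X)\le\max_j\frac{|S_j-S_j|}{|S_j|^2}\le\sigma:=\frac{\exp(3L^{0.01})}n .
\end{equation}
For a character $\chi$ of the additive group $\Q(i)$, put $z=z(\chi)=\E\chi(X)$.

\begin{lemma}\label{lem:gain}
We have $\E\chi(X-\tilde X)\ge|z|^2+\frac14|z|^2(1-|z|^2)$.
\end{lemma}

\begin{proof}
The difference $\E\chi(X-\tilde X)-|z|^2$ is the variance of $U=\E(\chi(X)\mid j,X-Z)$. Put $z_j=\E(\chi(X)\mid j)$. Given $j$, the variable $\chi(X-Z)$ has variance $1-|z_j|^4$, and its covariance with $U$ has modulus $|z_j|(1-|z_j|^2)$. By Cauchy--Schwarz, $\operatorname{Var}(U\mid j)\ge\frac12|z_j|^2(1-|z_j|^2)$. Thus $\operatorname{Var}U\ge V_0+V_1/2$, where $V_0=\E|z_j-z|^2$ and $V_1=\E|z_j|^2(1-|z_j|^2)$. Finally, $|z|^2\le2|z_j|^2+2|z_j-z|^2$ gives
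\[|z|^2(1-|z|^2)=|z|^2\big(V_0+\E(1-|z_j|^2)\big)\le3V_0+2V_1.\qedhere\]
\end{proof}

A \emph{level} is a pair $q=(\pi,k)$ with $k\in\Z$. It has weight $w_q=w_\pi$ and defines the group $G_q=\{t\in\Q(i):v_\pi(t)\ge k\}$. Integrating with respect to Haar probability measure on the dual of the discrete group $\Q(i)/G_q$, put
\[a_q=\Pr(X-Y\in G_q)=\int|z|^2,\qquad b_q=\int|z|^2(1-|z|^2),\qquad \tilde a_q=\Pr(X-\tilde X\in G_q).\]
Lemma~\ref{lem:gain} gives $\tilde a_q\ge a_q+b_q/4$. We also put $a_q^\circ=a_q-\Pr(X=Y)$ and $\tilde a_q^\circ=\tilde a_q-\Pr(X=\tilde X)$.

Let $k_\pi$ be the largest $k$ with $a_{(\pi,k)}\ge2/3$, and let $\rho=\prod_\pi\pi^{k_\pi}$. With probability at least $1/3$ we have $X\ne Y$ and $|v_\pi(X-Y)|\ge|k_\pi|$. Since $h^\pm(X-Y)\ll L$, it follows that $\sum_\pi|k_\pi|w_\pi\ll L$. Call $(\pi,k)$ \emph{low} if $k\le k_\pi$ and \emph{high} otherwise. Then
\begin{equation}\label{eq:heights}
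\E h^+\Big(\frac{X-Y}\rho\Big)=\sum_{q\text{ high}}w_qa_q^\circ,\qquad \E h^-\Big(\frac{X-Y}\rho\Big)=\sum_{q\text{ low}}w_q(1-a_q).
\end{equation}
The same formulas hold for $X-\tilde X$ with $\tilde a$ in place of $a$.

\begin{lemma}\label{lem:local}
If $q$ is low, then $1-a_q\le3b_q$. If $q$ is high, there is a positive integer $m_q$ with $a_q\le1/m_q+300b_q$. These integers satisfy
\begin{equation}\label{eq:mq}
\sum_{m_q\le n}\frac{w_q}{m_q}\le L+O(\log L),\qquad \sum_{m_q\le1/\sigma}w_q\ll\frac1\sigma .
\end{equation}
\end{lemma}

\begin{proof}
By Parseval, $\int|z|^4\le a_q^2+(1-a_q)^2$. So $b_q\ge(1-a_q)(2a_q-1)$, which settles the low levels.

Let $q=(\pi,k)$ be high. Put $A=\{\chi:|z|^2\ge0.99\}$, and write the dual group additively, with measure $\mu$. The function $\sqrt{1-|z|^2}$ is subadditive, so $|z|^2\ge0.96$ on $A+A$. The set $A$ is pulled back from a finite quotient. Kneser's theorem \cite[Theorem 5.5]{TV} therefore gives $\mu(A+A)\ge2\mu(A)-\mu(\Gamma)$, where $\Gamma$ is the stabilizer of $A+A$. Consequently
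\[a_q\le\mu(A)+100b_q\le\mu(\Gamma)+\mu\big((A+A)\setminus A\big)+100b_q\le\mu(\Gamma)+300b_q .\]
Let $V\le\Q(i)/G_q$ be the annihilator of $\Gamma$, and put $m_q=|V|=1/\mu(\Gamma)$, a power of $p$. Since $\Gamma\subseteq A+A$, we have $X-Y\in V$ with probability at least $0.96$. Since $m_qV=0$, the definition of $k_\pi$ forces $v_\pi(m_q)\ge k-k_\pi$. Together with \eqref{eq:mertens}, this gives the second estimate in \eqref{eq:mq}. It also bounds the first sum by $L+O(1)$, apart from the levels with $p\equiv3\pmod4$, $k=k_\pi+1$ and $m_q=p$.

For such a level, $V$ is a line in $\mathbb F_p^2$. Let $Y'$ be a third independent point, and let $\xi$ be the determinant of the vectors $(X-Y)/\rho$ and $(X-Y')/\rho$. Then $p$ divides the numerator of $\xi$ with probability at least $0.92$. Also $\Pr(\xi=0)\le1/2$, since otherwise some line contains $\gg n$ points of $P$ and $|\Delta(P)|\gg n$. The numerator of $\xi$ is $n^{O(1)}$. So there are $O(L)$ such primes, and they contribute $O(\log L)$.
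\end{proof}

Call a high level \emph{thin} if $a_q\le2401\sigma$.

\begin{lemma}\label{lem:thin}
We have $\sum_{q\text{ thin}}w_qa_q^\circ\ll L^{0.51}$.
\end{lemma}

\begin{proof}
Let $q=(\pi,k)$ be thin with $a_q^\circ>0$. Some coset of $G_q$ contains $1+\lceil|P_1|a_q^\circ\rceil$ points of $P_1$, and this number is $O(\exp(3L^{0.01}))$. By Theorem~\ref{thm:GK}, these points determine $\gg na_q^\circ L^{-0.01}$ squared distances $r$.

Put $s=L^{3/4}$. The denominators in $P$ have norm at most $e^s$, so $a_q\ge\exp(-s-w_\pi\max(k,0))$. Thus $kw_\pi\ge L/2$. The same bound on denominators shows that each $r$ above satisfies $v_p(r)\log p\ge kw_\pi-s\ge L/3$. Since $r$ has numerator $n^{O(1)}$, it arises from $O(1)$ primes, and from levels of total weight $O(L)$. Hence
\[nL^{-0.01}\sum_{q\text{ thin}}w_qa_q^\circ\ll L|\Delta(P)|\le n\sqrt L.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
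Put $\Lambda(t)=h^+(t/\rho)-h^-(t/\rho)$, which equals $\log|t/\rho|^2$ for $t\ne0$. Let $\tau$ be the least nonzero value of $|t/\rho|^2$ on $P_1-P_1$, so that $|\log\tau|\ll L$. We have
\[\log(|t/\rho|^2+\tau)=\log\tau+\int_0^\infty\big(1-e^{-u|t/\rho|^2}\big)e^{-u\tau}\frac{du}u .\]
Gaussians are averages of characters. By Lemma~\ref{lem:gain}, the mean of this function at $X-\tilde X$ is therefore at most its mean at $X-Y$. With \eqref{eq:diag} and \eqref{eq:heights} we get
\begin{equation}\label{eq:compare}
\sum_{q\text{ high}}w_q(\tilde a_q^\circ-a_q^\circ)+\sum_{q\text{ low}}w_q(\tilde a_q-a_q)=\E\Lambda(X-\tilde X)-\E\Lambda(X-Y)\le O(1).
\end{equation}
Suppose that $q$ is high and not thin. Then $\tilde a_q^\circ-a_q^\circ\ge b_q/4-\sigma$. This is at least $b_q/8$ unless $b_q<8\sigma$, in which case $m_q\le1/\sigma$. For thin $q$ we use only $\tilde a_q^\circ\ge0$. So \eqref{eq:mq}, \eqref{eq:compare} and Lemma~\ref{lem:thin} give
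\[\sum_{q\text{ not thin}}w_qb_q\ll L^{0.51}.\]
If $q$ is high, not thin, and has $m_q>n$, then $a_q\le600b_q$. Inserting Lemmas~\ref{lem:local} and~\ref{lem:thin} in \eqref{eq:heights} and fixing a suitable value $y$ of $Y$, we obtain
\[\E(h^++2h^-)\le L+O(L^{0.51}),\qquad\text{where }h^\pm=h^\pm\big((X-y)/\rho\big).\]
Only $O((1+u)e^u)$ elements of $\Q(i)$ have $h^++h^-\le u$, so $\E(L-h^+-h^-)_+\ll\log L$. Adding the two estimates gives
\[\E\big((h^++h^--L)_++h^-\big)\ll L^{0.51}.\]
By Markov's inequality, all but $O(nL^{-0.09})$ points of $P_1$ have $h^-\le L^{3/5}/2$ and $h^+\le L+L^{3/5}/2$. We take these points as $P'$.
\end{proof}

\section{Prime factors of differences}\label{sec:primes}

We now prepare for Theorem~\ref{thm:energy}. Fix $\gamma\in(0,1/2]$, put $\ee=\gamma^2/1000$, and let $c$ be sufficiently small in terms of $\ee$. From now on, implied constants may depend on $\gamma$. Let $P\subset\Z[i]$ satisfy $|x|^2\le n^{1+c}$ for all $x\in P$, and let $X,Y$ be independent and uniform on $P$. Write $X_\fq$ for $X$ modulo $\fq$, and put
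\[\delta=H(X-Y)-L,\qquad \delta(\fq)=H((X-Y)_\fq)-H(X_\fq).\]
For $\fq\mid\fq'$, conditioning further on $X_\fq$ and $Y$ shows that
\begin{equation}\label{eq:fibring}
\delta(\fq')-\delta(\fq)=H((X-Y)_{\fq'}\mid(X-Y)_\fq)-H(X_{\fq'}\mid X_\fq)\ge0 .
\end{equation}
In particular $0\le\delta(\fq)\le\delta$. Call $\fq$ \emph{regular} if
\[H(X_{\fq\fa}\mid X_\fq)\ge(1-\ee/2)h(\fa)\quad\text{whenever }h(\fa)\le L/2 .\]

\begin{lemma}\label{lem:regular}
Every $\fq_0$ with $h(\fq_0)\le L/4$ has a regular multiple $\fq$ with $h(\fq)\le h(\fq_0)+4cL/\ee$.
\end{lemma}

\begin{proof}
If $h(\fq)\le L$, each class modulo $\fq$ contains $O(n^{1+c}/N\fq)$ points of $P$. So $\Phi(\fq)=h(\fq)-H(X_\fq)$ lies in $[0,2cL]$. Start from $\fq_0$, and replace $\fq$ by $\fq\fa$ whenever $\fa$ violates regularity. This increases $\Phi$ by more than $\ee h(\fa)/2$. By induction, $h$ increases by at most $4cL/\ee\le L/4$ in total, so the process stops.
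\end{proof}

\begin{lemma}\label{lem:pieces}
Let $\fq$ be regular. Let $\A$ be a set of ideals with $h\le L/2$ that contains $(1)$, and let $\fq'$ be a common multiple of the ideals $\fq\fa$, $\fa\in\A$. Then $P$ has a partition into pieces $S$, each contained in one class modulo $\fq\fa_S$ for some $\fa_S\in\A$, such that:
\begin{enumerate}
\item[(i)] if $\fa_S\fb\in\A$, every class modulo $\fq\fa_S\fb$ contains at most $|S|(N\fb)^{\ee-1}$ points of $S$;
\item[(ii)] the piece $J$ containing $X$ satisfies $\E h(\fa_J)\le\frac2\ee\big(\delta(\fq')-\delta(\fq)+1\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in each class modulo $\fq$ separately. Let $R$ be the set of its points not yet assigned. Choose $\fa\in\A$ and a class $C$ modulo $\fq\fa$ maximizing $|R\cap C|(N\fa)^{1-\ee}$. Make $S=R\cap C$ a piece, with $\fa_S=\fa$, and repeat. Maximality gives (i), and also $|S|\ge|R|(N\fa_S)^{\ee-1}$. Since $\frac1m\sum_{j\le m}\log(m/j)\le1$ for every $m$, it follows that
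\[H(J\mid X_\fq)\le(1-\ee)\E h(\fa_J)+1 .\]
The piece $J$ determines $X$ modulo $\fq\fa_J$ and is independent of $Y$. By regularity,
\begin{align*}
H((X-Y)_{\fq'}\mid(X-Y)_\fq)&\ge H((X-Y)_{\fq'}\mid J,Y_\fq)\ge H(Y_{\fq\fa_J}\mid J,Y_\fq)+H(X_{\fq'}\mid J)\\
&\ge(1-\ee/2)\E h(\fa_J)+H(X_{\fq'}\mid X_\fq)-H(J\mid X_\fq).
\end{align*}
Now (ii) follows from \eqref{eq:fibring}.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $\mu_\pi(z)=\Pr(X\equiv z\ (\mathrm{mod}\ \pi))$. Summing over split $\pi$ with $L^2<p\le n^{1/100}$, we have
\[\sum_\pi\E\min(\mu_\pi(Y),p^{\ee-1})\ll\log L .\]
\end{lemma}

\begin{proof}
For $L^2\le y\le n^{1/100}$, let $F(z)=\sum\min(\mu_\pi(z),y^{\ee-1})$, summed over split $\pi$ with $y<p\le2y$. Let $j$ be the largest even integer with $y^j\le n^{1/10}$, so that $y^j\ge n^{0.08}$. If $z$ is uniform modulo the product of these $\pi$, the summands are independent and $F$ has mean $m\ll1/\log y$. Hoeffding's inequality gives
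\begin{equation}\label{eq:moment}
\|F-m\|_j\ll y^{\ee-1}\sqrt{jy}.
\end{equation}
Now let $z$ be uniform in a square of lattice points that contains $P$ and has side $\asymp n^{(1+c)/2}$. Expand $(F-m)^j$ into at most $(2y)^j$ products of centred summands. Each product is bounded by $y^{(\ee-1)j}$ and is periodic modulo a rational integer at most $(2y)^j$. The $j$th moment therefore changes by $O(y^{(\ee-1)j}(2y)^{2j}n^{-1/2})$, so \eqref{eq:moment} still holds. Since $P$ has density $\gg n^{-c}$ in the square, H\"older's inequality gives
\[\E F(Y)\le m+O\big(n^{c/j}y^{\ee-1/2}\sqrt L\big)\ll\frac1{\log y}+y^{13c+\ee-1/4}.\]
Summing over dyadic $y$ completes the proof.
\end{proof}

The next estimate shows that few prime factors of $X-Y$ lie beyond a regular modulus.

\begin{proposition}\label{prop:overflow}
Let $\fq$ be regular with $h(\fq)\le L/2$. For $X\ne Y$ put
\[\omega=\sum_{\pi\text{ split},\ p>L^\gamma}\big(v_\pi(X-Y)-v_\pi(\fq)\big)_+,\]
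and put $\omega=0$ for $X=Y$. Then $\E\omega\ll\delta/\log L+L^\gamma$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:pieces} with $\A=\{\fa:h(\fa)\le L/2\}$, so that $\E h(\fa_J)\ll\delta+1$. We always have $\omega\ll L/\log L$. Hence the pieces with $h(\fa_J)>L/4$ contribute $O((\delta+1)/\log L)$, and we discard them. Replacing $\fq$ by $\fq\fa_J$ in the definition of $\omega$ costs $O(h(\fa_J)/\log L)$. The primes $p>n^{1/100}$ contribute $O(1)$.

It remains to sum, over $p\le n^{1/100}$ and $1\le k\ll L$, the probability that $v_\pi(X-Y)\ge v_\pi(\fq\fa_J)+k$. Given $J$ and $Y$, property (i) bounds it by $p^{(\ee-1)k}$ if $p^k\le n^{1/4}$, and hence by $n^{-1/5}$ for larger $k$. So the terms with $k\ge2$ contribute $O(1)$. For $k=1$, the primes with $p\le L^2$ and the $O(L)$ primes dividing $\fq\fa_J$ contribute $O(L^{2\ee})$. For each $\pi$, the remaining event has probability at most $\min(\mu_\pi(Y),p^{\ee-1})$ given $Y$. These terms are handled by Lemma~\ref{lem:moment}.
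\end{proof}

\section{Proof of Theorem~\ref{thm:energy}}\label{sec:energy}

We keep the notation of Section~\ref{sec:primes}. By Lemma~\ref{lem:regular}, choose a regular $\fq_1$ with $h(\fq_1)\le4cL/\ee$. Let $\fm$ be the ideal generated by $(N\fq_1)^2$, so that $h(\fm)\le16cL/\ee$. Put $k_0=\lceil2/\ee^2\rceil$. Since $c$ is small, Lemma~\ref{lem:regular} gives regular ideals $\fq_2,\dots,\fq_{k_0+2}$ with $\fq_k\fm\mid\fq_{k+1}$ and $h(\fq_k)\le20kcL/\ee\le L/4$. For some $k\ge2$ we have $\delta(\fq_{k+1})-\delta(\fq_k)\le\delta/k_0$. Put $\fq=\fq_k$, and apply Lemma~\ref{lem:pieces} with $\fq'=\fq_{k+1}$ and $\A$ the set of divisors of $\fm$. The resulting pieces satisfy
\begin{equation}\label{eq:layer}
\E h(\fa_J)\le\ee\delta+O(1).
\end{equation}

Write $\ell(t)=\log\cosh(t/2)\ge0$. The key estimate is the following.

\begin{proposition}\label{prop:motion}
There are functions $\phi_\pi:P\to\mathbb R$, for $\pi\mid\fq$, with the following property. Let $g(x)=ux+t$ be a random map with finitely many values, jointly distributed with $X$, where $u,t\in\Q(i)$ and $|u|=1$. Suppose that the denominator ideal $\fd$ of $u$ divides $\fm$, and that $X'=g(X)$ is uniform on $P$. Then
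\[\E\sum_{\pi\mid\fq}\ell\big(\phi_\pi(X)-\phi_\pi(X')+v_\pi(u)w_\pi\big)\le I(X;g)+\ee\E h(\fd)+\ee\delta+O(1).\]
\end{proposition}

We also need an entropy bound. Put $\theta=1-\gamma/4$.

\begin{lemma}\label{lem:code}
Let $\mathcal S$ be a set of at most $L$ primes, all larger than $L^\gamma$. For $p\in\mathcal S$, let $\nu_p\in\Z$ and $B_p,C_p\ge0$ be random variables with finitely many values such that $\theta|\nu_p|\log p\le B_p+C_p$. Then
\[\sum_pH(\nu_p\mid B_p)\le\theta\sum_p\E C_p+O\Big(\frac1{\log L}\sum_p\E B_p+L^\gamma\Big).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:energy} assuming Proposition~\ref{prop:motion} and Lemma~\ref{lem:code}]
By Jensen's inequality, $E_+(P)\ge n^3e^{-\delta}$. Put
\[R=\log K+\delta/\log L+L^\gamma\log L .\]
We prove that $\delta\ll R$. For large $n$ this gives $\delta\ll\log K+L^\gamma\log L$, and the theorem follows on replacing $\gamma$ by $\gamma/2$. It is trivial for bounded $n$.

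\smallskip\noindent\textbf{Step 1: A random motion.}
Put $e_p=v_p(N\fq_1)$ and $r=|X-Y|^2$. If $r\ne0$, call a split prime $p$ \emph{free} if $p>L^\gamma$ and $v_p(r)\le2e_p$. Let $\tau$ record $r$ and, when $r\neq0$, the valuations $v_\pi(X-Y)$ above all split primes that are not free. Given $r$, each such prime allows at most $1+v_p(r)$ choices. If $p>L^\gamma$ is not free, then $v_p(r)\le2(v_p(r)-e_p)$. Proposition~\ref{prop:overflow}, applied to $\fq_1$, now gives
\[H(\tau)\le\log(Kn+1)+2\E\omega+O(L^\gamma\log L)\le L+O(R).\]
Let $(X',Y')$ be a conditionally independent copy of $(X,Y)$ given $\tau$. Let $g(x)=ux+t$ be the motion taking $(X,Y)$ to $(X',Y')$, with $u=1$ if $r=0$.

Let $\mathcal S$ be the set of split primes $p>L^\gamma$ dividing $N\fq_1$. For $p\in\mathcal S$ fix $\pi\mid p$ and put $\nu_p=v_\pi(u)=-v_{\bar\pi}(u)$. Then $|\nu_p|\le2e_p$, and all other valuations of $u$ vanish. Thus $\fd\mid\fm$, $h(\fd)=\sum_p|\nu_p|\log p$, and the $\nu_p$ determine $u$ up to four choices.

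\smallskip\noindent\textbf{Step 2: Consequences of having few distances.}
The quadruple $(X,Y,X',Y')$ has entropy $4L-H(\tau)\ge3L-O(R)$, and it is determined by $(g,X,Y)$. The pair $(g,X)$ is determined by $(X,X',u)$. By symmetry, $H(Y\mid g)=H(X\mid g)=L-I(X;g)$. Therefore
\[3L-O(R)\le H(g,X)+H(Y\mid g)\le2L+H(u\mid X,X')+L-I(X;g).\]
Also $H(X'-Y')=H(X'-Y'\mid\tau,X,Y)+I(X'-Y';\tau)\le H(u\mid X)+H(\tau)$. Hence
\begin{equation}\label{eq:two}
I(X;g)\le H(u\mid X,X')+O(R),\qquad \delta\le H(u\mid X)+O(R).
\end{equation}

\smallskip\noindent\textbf{Step 3: The cost of a rotation.}
First apply Proposition~\ref{prop:motion} to the translation by $Y-X$, whose mutual information with $X$ is $\delta$. Fixing a suitable value $y_0$ of $Y$, we get
\[\sum_{p\in\mathcal S}\E D_p(X)\le(1+\ee)\delta+O(1),\qquad\text{where }D_p(x)=\sum_{\pi\mid p}\ell\big(\phi_\pi(x)-\phi_\pi(y_0)\big).\]
The same bound holds for $X'$. Next put
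\[M_p=\sum_{\pi\mid p}\ell\big(\phi_\pi(X)-\phi_\pi(X')+v_\pi(u)\log p\big),\qquad M=\sum_{p\in\mathcal S}\E M_p .\]
Since $|t|\le2\ell(t)+2\log2$, the triangle inequality at $\pi$ and $\bar\pi$ gives
\[|\nu_p|\log p\le M_p+D_p(X)+D_p(X')+6\log2 .\]
As $p>L^\gamma$ is large, it follows that
\begin{equation}\label{eq:triangle}
\theta|\nu_p|\log p\le M_p+D_p(X)+D_p(X').
\end{equation}
In particular $\E h(\fd)\le2M+8\delta+O(1)$. Proposition~\ref{prop:motion}, applied to $g$, now gives
\begin{equation}\label{eq:M}
M\le I(X;g)+2\ee M+9\ee\delta+O(1).
\end{equation}

\smallskip\noindent\textbf{Step 4: Conclusion.}
Apply Lemma~\ref{lem:code} to \eqref{eq:triangle} twice, with $B_p=D_p(X)+D_p(X')$ and with $B_p=D_p(X)$. By \eqref{eq:two},
\[I(X;g)\le\theta M+O(R),\qquad \delta\le\theta M+\theta(1+\ee)\delta+O(R).\]
The first inequality and \eqref{eq:M} give $M\le72\ee\delta/\gamma+O(R)$. The second then gives
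\[\Big(\frac\gamma4-\ee-\frac{72\ee}\gamma\Big)\delta\ll R .\]
Since $\ee=\gamma^2/1000$, we conclude that $\delta\ll R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Put $\psi_p(\nu)=\theta(\theta|\nu|\log p-B_p)_+$ and $Z_p=\sum_{\nu\in\Z}e^{-\psi_p(\nu)}$. Since $\psi_p(\nu_p)\le\theta C_p$, Gibbs' inequality gives
\[H(\nu_p\mid B_p)\le\theta\E C_p+\E\log Z_p .\]
If $B_p\le\frac\gamma4\log p$, then $\psi_p(\nu)\ge(1-\gamma)|\nu|\log p$, so $\log Z_p\ll p^{\gamma-1}$. Otherwise $Z_p\ll1+B_p/\log p$, so $\log Z_p\ll B_p/\log L$. Finally, $\sum_{p\in\mathcal S}p^{\gamma-1}\le\sum_{m\le L}m^{\gamma-1}\ll L^\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:motion}]
Let $\Omega$ be the product of the completions of $\Q(i)$ at the primes $\pi\mid\fq$, taken in a fixed order. Let $\mathcal O$ be the product of their rings of integers, each with Haar measure $1$. Let $f$ be the density on $\Omega$ of $X$ plus an independent uniform element of $\fq\mathcal O$. Write $f=\prod_\pi f_\pi$, where $f_\pi$ is the conditional density of the $\pi$-coordinate given the earlier coordinates, and is $0$ where their density vanishes. Each $f_\pi$ is constant on cosets of $\fq\mathcal O$ and positive on $P$. We put $\phi_\pi=\log f_\pi$.

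Fix a value of $g$. It acts on each coordinate separately, with Jacobian $e^{-v_\pi(u)w_\pi}$. Since $|u|=1$ and all primes of $u$ divide $\fq$, the product of these Jacobians is $1$. So the density $f'=f\circ g$ has conditional densities
\[f'_\pi=(f_\pi\circ g)\,e^{-v_\pi(u)w_\pi}.\]
Consider $F=\prod_\pi\frac12(f_\pi+f'_\pi)$. Integrating the coordinates in reverse order shows that $\int F\le1$. Wherever $ff'>0$, we have
\[\log F=\tfrac12\log f+\tfrac12\log f'+\sum_\pi\ell(\log f_\pi-\log f'_\pi).\]
Let $\xi$ be $X$ plus a uniform element of $\fq\fd\mathcal O$, chosen independently of $X$ given $g$, and let $f_g$ be its density given $g$. Then $\xi\in X+\fq\mathcal O$ and $g(\xi)\in X'+\fq\mathcal O$. Hence
\[\E\log f(\xi)=\E\log f'(\xi)=h(\fq)-H(X_\fq),\qquad \E\log f_g(\xi)=h(\fq)+\E h(\fd)-H(X_{\fq\fd}\mid g).\]
By Jensen's inequality, $\E\log F(\xi)\le\E\log f_g(\xi)$. The left side of the proposition is therefore at most
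\begin{equation}\label{eq:hell}
\E h(\fd)+H(X_\fq)-H(X_{\fq\fd}\mid g).
\end{equation}

The least common multiple of $\fa_S$ and $\fd$ divides $\fm$. By Lemma~\ref{lem:pieces}(i), a class modulo $\fq\fd$ thus contains at most $|S|\exp(h(\fa_S)-(1-\ee)h(\fd))$ points of a piece $S$. Since $H(J\mid X_\fq)+\E\log|J|=L-H(X_\fq)$, we obtain
\begin{align*}
L-I(X;g)&\le H(X_{\fq\fd}\mid g)+H(J\mid X_\fq)+H(X\mid J,X_{\fq\fd},g)\\
&\le H(X_{\fq\fd}\mid g)+L-H(X_\fq)-(1-\ee)\E h(\fd)+\E h(\fa_J).
\end{align*}
So \eqref{eq:hell} is at most $I(X;g)+\ee\E h(\fd)+\E h(\fa_J)$, and \eqref{eq:layer} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The next natural case of \eqref{eq:erdos} is that of lattice sets of arbitrary polynomial diameter.

\begin{conjecture}
For every $A>0$, a set of $n\ge2$ points of $\Z^2$ with diameter at most $n^A$ determines $\gg_An/\sqrt{\log n}$ distinct distances.
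\end{conjecture}

Sections~\ref{sec:rec}--\ref{sec:ess} would prove this if Theorem~\ref{thm:energy} were known in that range. The obstacle is that Lemmas~\ref{lem:regular} and~\ref{lem:moment} need $c$ to be small. Some restriction on the diameter is necessary in Theorem~\ref{thm:energy}: the first $n$ powers of $(3+4i)/5$, multiplied by $5^n$, are lattice points with fewer than $n$ distances and additive energy $O(n^2)$.

\end{document}
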